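\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\limeHK}{e_{\mathrm{HK},\infty}}
\newcommand{\lims}{s_{\infty}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
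\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Limit F-invariants in corank two and dimension two]{Limit F-invariants of the singularities of corank two and of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limit Hilbert--Kunz multiplicity and the limit $F$-signature of every hypersurface singularity of corank at most two, in every dimension, and more generally of every sum of power series in disjoint pairs of variables. This extends Castillo-Rey's formulas for the simple singularities. The convergence has the optimal rate $p^{-2}$. The main step is a Newton polygon formula for the limit $F$-signature function of an arbitrary plane curve germ, which identifies it with a quarter of the normalized volume. We also prove that the limit Hilbert--Kunz multiplicity exists for every complex singularity of dimension two, graded or not.
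\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each reduction mod $p$ of a complex singularity $R$ has a Hilbert--Kunz multiplicity and an $F$-signature. If these converge as $p\to\infty$, their limits $\limeHK(R)$ and $\lims(R)$ are invariants of $R$. The $F$-signatures of a klt singularity are now known to stay away from zero \cite{AA26,LP26}, but convergence has only been proved for special families. These include standard graded rings of dimension two and their Segre products \cite{Tri07,Tri19}, and diagonal hypersurfaces \cite{GM10,CSTZ24}.

Our starting point is the following generalization of the $\sec+\tan$ formula of Gessel and Monsky. We write $[z^d]F$ for the $d$-th Taylor coefficient of $F$.

\begin{theorem}[Castillo-Rey, {\cite[Theorem 1.2]{Cas26}}]\label{th:CR}
Let $g(x,y)$ be the binomial of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, and let $R_d=\C[[x_0,\dots,x_d]]/(g(x_0,x_1)+x_2^2+\dots+x_d^2)$, $d\ge2$. There is an explicit trigonometric function $F_g$ such that
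\[
\limeHK(R_d)=1+[z^d]F_g,\qquad \lims(R_d)=1-[z^d]F_g .
\]
\end{theorem}

\subsection{The singularities of corank two}
The corank of a hypersurface singularity is the corank of its Hessian. By the splitting lemma, the singularities of corank at most two are those with an equation $g(x_0,x_1)+x_2^2+\dots+x_d^2$, where $g$ is an arbitrary power series of order at least two. They include the simple singularities and the compound $A_n$ threefold singularities, and in general they are neither isolated nor quasi-homogeneous.

The proof of Theorem \ref{th:CR} feeds the limit $F$-signature function of $g$ into Meng's integral formula \cite{Men26}. That function has been computed for products of distinct linear forms by Canton \cite{Can12}, and for $x^ay^b(x^u+y^v)^c$ by Brosowsky, Coskun, Pande and Tucker \cite{BCPT26}; see also \cite[Section 6]{Men26} for binomials. For $x^ay^b(x+y)^c$, the authors of \cite{BCPT26} found that it is a quarter of the normalized volume. We treat every $g$.

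\subsection{Main results}
Let $g(x,y)\neq0$ be a power series without constant term whose coefficients lie in a finitely generated subring of $\C$. After a formal change of variables we may assume that the coordinates are \emph{prepared} (Definition \ref{def:prepared}). Let $\Gamma\subset\R^2_{\ge0}$ be the Newton polygon of $g$ in these coordinates, put $u_+=\max(u,0)$, and define
\begin{equation}\label{eq:sigma}
\sigma_g(t):=\max_{(\alpha,\beta)\in\Gamma}\,(1-t\alpha)_+(1-t\beta)_+ ,\qquad t\ge0 .
\end{equation}
Thus $\sigma_g(t)$ is the largest area of a rectangle with sides parallel to the axes inside $t\Gamma\cap[0,1]^2$. It is piecewise quadratic. Let $0<t_1<\dots<t_\ell$ be its break points, so that it vanishes exactly for $t\ge t_\ell$. Set
\[
\theta_i=1-2t_i,\qquad J_i=\sigma_g''(t_i^-)-\sigma_g''(t_i^+),\qquad \eta=-\sigma_g'(t_\ell^-),
\]
and, with $T(z)=\sec z+\tan z$,
\begin{multline}\label{eq:F}
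F_g(z):=\frac14\sum_{i=1}^{\ell}J_i\Big(T(z)(1-\sin\theta_iz)-\sgn(\theta_i)\cos\theta_iz\Big)\\
+\frac{\eta z}{2}\Big(T(z)\cos\theta_\ell z-\sin|\theta_\ell|z\Big).
\end{multline}

\begin{theorem}[Theorem \ref{th:corank}]
For every $g$ as above and every $d\ge2$, both limit $F$-invariants of $R_d=\C[[x_0,\dots,x_d]]/(g(x_0,x_1)+x_2^2+\dots+x_d^2)$ exist, and
\[
\limeHK(R_d)=1+[z^d]F_g,\qquad \lims(R_d)=1-[z^d]F_g .
\]
The invariants in characteristic $p$ differ from their limits by $O(p^{-2})$.
\end{theorem}

The rate cannot be improved, because the $A_1$ singularity of dimension four has $\eHK=(29p^2+15)/(24p^2+12)$, see \cite{HM93,WY05}. The theorem rests on the following result for plane curves, where $g_k$ denotes a reduction of $g$ to a field $k$ of characteristic $p$.

\begin{theorem}[Theorem \ref{th:curves}]
There is a constant $C$ such that, for almost all reductions and all $t\ge0$,
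\[
\sigma_g(t)-Cp^{-2}\le s(k[[x,y]],g_k^t)\le\sigma_g(t).
\]
Moreover, $4\sigma_g(t)$ is the normalized volume of the pair $(\C^2,t\operatorname{div}g)$ at the origin.
\end{theorem}

The squares can be replaced by further plane curves, which gives examples of arbitrary corank.

\begin{theorem}[Theorem \ref{th:sums}]
Let $R$ be the hypersurface $g_1+\dots+g_r=0$, where $r\ge2$ and the $g_i$ are series as above in disjoint sets of at most two variables. Put $\chi_i(j)=-\int_0^1\sigma_{g_i}'(t)\cos(\pi jt)\,dt$. Then
\[
\limeHK(R)=\sum_{j\in\Z}\prod_{i=1}^r\chi_i(j),\qquad
\lims(R)=\sum_{j\in\Z}(-1)^j\prod_{i=1}^r\chi_i(j).
\]
Both limits are rational, and the error in characteristic $p$ is $O(p^{-2})$.
\end{theorem}

As a special case, Corollary \ref{cor:fermat} gives the generating function of the limit $F$-signatures of the Fermat hypersurfaces, which \cite[Section 5]{Cas26} leaves open.

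Finally, in dimension two we prove that the limit Hilbert--Kunz multiplicity exists with no assumption on the singularity. The standard graded case is due to Trivedi \cite{Tri07}.

\begin{theorem}[Theorem \ref{th:surfaces}]
Let $(R,\m)$ be a two-dimensional local ring of a complex scheme of finite type at a closed point. Then $\limeHK(I)$ exists for every $\m$-primary ideal $I$.
\end{theorem}

We do not settle the existence of the limits for all hypersurfaces. Our results do not cover those of dimension and corank at least three that are not sums as above.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q=p^e$. We write $\|u\|$ for the distance from a real number $u$ to $2\Z$.

\subsection{Reduction mod $p$ setup}
Let $\Lambda\subset\C$ be a finitely generated subring. A \emph{germ} is a nonzero series $f\in\Lambda[[x_1,\dots,x_n]]$ without constant term. A \emph{reduction} is a base change $\Lambda\to k$, where $k$ is the algebraic closure of the residue field at a closed point of $\Spec\Lambda$. We denote it by a subscript $k$. Schemes and sheaves of finite type over $\C$ are reduced in the same way, after choosing a model over some $\Lambda$.

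\begin{definition}[Limit invariants]
A statement holds for \emph{almost all reductions} if it holds at all closed points of a dense open subset of $\Spec\Lambda$. Numbers $c_k$ \emph{converge} to $c$ if, for each $\varepsilon>0$, we have $|c_k-c|<\varepsilon$ for almost all reductions.
\end{definition}

For $\Lambda=\Z$ this is ordinary convergence as $p\to\infty$. In general it implies convergence in the sense of \cite[Section 2.2]{Cas26}. We may enlarge $\Lambda$ freely: lengths are unchanged by field extension, and Chevalley's theorem applies to an inclusion $\Lambda\subset\Lambda'$.

\subsection{The $h$-function and the $F$-signature of pairs}
Let $S=k[[x_1,\dots,x_n]]$ with maximal ideal $\m$, and let $M_q=S/\m^{[q]}$.

\begin{proposition}[\cite{BST13}]\label{pr:h}
For $0\ne f\in\m$ there is a continuous, concave, nondecreasing function $h_f$ on $[0,\infty)$ with $h_f(a/q)=q^{-n}\dim M_q/f^aM_q$ for all $a$ and $q$. It satisfies $h_f(0)=0$, $h_f(1)=1$, and
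\[
s(S,f^t)=1-h_f(t),\qquad h_f'(0^+)=\eHK(S/f)\le\ord f,\qquad h_f'(1^-)=s(S/f).
\]
\end{proposition}

In particular, $q^ns(S,f^{a/q})$ is the rank of multiplication by $f^a$ on $M_q$. Adding a variable that does not occur in $f$ changes none of these invariants.

\subsection{The function $D_\infty$}
Let $D_p$ be the continuous function on $[0,1]^3$ with
\[
D_p(i/q,j/q,a/q)=q^{-2}\dim k[X,Y]/(X^i,Y^j,(X+Y)^a).
\]
Its limit $D_\infty$ is piecewise quadratic \cite[Section 4]{Men26}. We use it in the form
\begin{equation}\label{eq:D}
D_\infty(u,v,t)=\int_0^u\!\!\int_0^v\Delta_t(u',v')\,dv'\,du',\qquad
\Delta_t(u,v)=\tfrac12\big(\mathbf 1_{\|u-v\|\le t}+\mathbf 1_{\|u+v\|\le t}\big).
\end{equation}

\begin{theorem}[Han \cite{Han91}, see also \cite{Mon06}]\label{th:han}
On $[0,1]^3$ we have $0\le D_p-D_\infty\le 1/(4p^2)$.
\end{theorem}

Indeed, by Han's formula the difference vanishes outside the tetrahedron with vertices $(0,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. On the tetrahedron it is a quarter of the square of the normalized syzygy gap, and there the gap is at most $1/p$.

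\section{Limit $h$-functions of plane curves}

In this section $g$ is a germ in two variables and $S=k[[x,y]]$.

\subsection{Prepared coordinates}
The Newton polygon $\Gamma$ is the convex hull of $\operatorname{supp}(g)+\R^2_{\ge0}$. A weight $w=(w_1,w_2)\in\R_{>0}^2$ gives a monomial valuation $v_w$ and an initial form $\ini_wg$. If $w_1,w_2$ are coprime integers, then
\begin{equation}\label{eq:initial}
\ini_wg=c\,x^\alpha y^\beta\prod_{i=1}^r(y^{w_1}-c_ix^{w_2})^{m_i}
\end{equation}
with the $c_i$ distinct and nonzero. The following is a variant of Varchenko's adapted coordinates \cite{Var76}.

\begin{definition}[Prepared coordinates]\label{def:prepared}
The coordinates $x,y$ are \emph{prepared} for $g$ if, in \eqref{eq:initial},
\begin{enumerate}
\item $2\alpha\le\ord g$ when $w=(1,1)$, and
\item $2w_2m_i\le v_w(g)$ for all $i$ whenever $w_1=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:prepared}
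After enlarging $\Lambda$, there are prepared coordinates defined over $\Lambda$.
\end{lemma}

\begin{proof}
Make a linear change so that $y$ is a linear factor of largest multiplicity in $\ini_{(1,1)}g$. For $j=2,3,\dots$ in turn, choose $b_j\in\C$ so that $y-b_jx^j$ has the largest possible multiplicity in $\ini_{(1,j)}g$, taking $b_j=0$ if possible. Then use $y-b_jx^j$ as the new coordinate $y$. This step does not alter $\ini_{(1,i)}g$ for $i<j$. In the limiting coordinates we therefore have $m_i\le\beta$ whenever $w_1=1$, and also $\alpha\le\beta$ for $w=(1,1)$. Both conditions follow.

In the limiting coordinates, $\ini_{(1,j)}g$ is a fixed monomial $cx^\alpha y^m$ for all $j$ larger than some $j_0$. Just before step $j$, this initial form was $cx^\alpha(y-b_jx^j)^m$. If $m=0$, then $b_j=0$. If $m>0$, then $-mcb_j$ is a coefficient of $g$ in the coordinates preceding step $j$. By induction, all the $b_j$ lie in the ring obtained from $\Lambda$ by adjoining the linear change, $b_2,\dots,b_{j_0}$ and $1/(mc)$.
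\end{proof}

\begin{notation}
We fix prepared coordinates and write $\sigma=\sigma_g$. This function is continuous and nonincreasing. Let $\tau$ be its first zero, and put
\[
P_w(t):=\frac{(w_1+w_2-t\,v_w(g))^2}{4w_1w_2}.
\]
For a compact edge $e$ of $\Gamma$ with primitive normal $w$ and initial form \eqref{eq:initial}, put $m=\sum m_i$ and
\[
\lambda_1=w_1(1-t\alpha),\qquad\lambda_2=w_2(1-t\beta),\qquad\lambda_3=tmw_1w_2 .
\]
Let $I_e$ be the open, possibly empty, interval of those $t>0$ for which
\begin{equation}\label{eq:triangle}
|\lambda_1-\lambda_2|<\lambda_3<\lambda_1+\lambda_2 .
\end{equation}
\end{notation}

\begin{lemma}[The shape of $\sigma$]\label{lm:shape}
For $0<t<\tau$, the maximum in \eqref{eq:sigma} is attained at a unique point $(\alpha_t,\beta_t)$, which lies on a compact face of $\Gamma$. Put $w(t)=(1-t\beta_t,1-t\alpha_t)$.
\begin{enumerate}
\item We have $\sigma(t)=P_{w(t)}(t)$.
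\item The point $(\alpha_t,\beta_t)$ is interior to the edge $e$ if and only if $t\in I_e$. In that case the normal $w$ of $e$ satisfies $w_1\le w_2$, and $\sigma(t)=P_w(t)$.
\item The function $\sigma$ is piecewise quadratic, with rational coefficients and break points, and it is $\mathcal C^1$ on $(0,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log(1-t\alpha)+\log(1-t\beta)$ is strictly concave and decreasing in each variable. So the maximizer is unique and lies on a compact face. Among the points of $\Gamma$ where both factors are positive, it is characterized by minimizing the linear form $w(t)$ on $\Gamma$. For $w=w(t)$ this gives $w_1+w_2-tv_w(g)=2\sigma(t)$ and $w_1w_2=\sigma(t)$, which proves (1).

The interior of $e$ consists of the points $(\alpha+umw_2,\ \beta+(1-u)mw_1)$ with $0<u<1$. Such a point is the maximizer if and only if
\[
\lambda_1-u\lambda_3=\lambda_2-(1-u)\lambda_3>0 .
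\]
This can be solved for $u\in(0,1)$ exactly when \eqref{eq:triangle} holds. Then $w(t)$ is proportional to $w$, so $\sigma(t)=P_w(t)$. By Definition \ref{def:prepared}(1), the upper left end of the face with normal $(1,1)$ lies on or above the diagonal. An edge with $w_1>w_2$ lies above and to the left of that point. A maximizer on such an edge would have $\alpha_t\le\beta_t$, hence $w_1\le w_2$, a contradiction. This proves (2).

Outside the intervals $I_e$ the maximizer is a vertex, and each vertex occurs on a set defined by rational linear inequalities in $t$. Finally, the maximizer is unique and varies continuously with $t$, so $\sigma$ is $\mathcal C^1$ by the envelope theorem.
\end{proof}

\subsection{Two bounds in characteristic $p$}
Let $v$ be a divisorial or monomial valuation centered at $\m$. Write $A(v)$ for its log discrepancy, $\mathfrak a_c=\{v\ge c\}$, and $\vol(v)=\lim_{c\to\infty}2c^{-2}\dim S/\mathfrak a_c$. For example, $A(v_w)=w_1+w_2$ and $\vol(v_w)=1/(w_1w_2)$. The upper bound uses duality, as in the graded setting of \cite{Pan23}.

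\begin{lemma}[Upper bound]\label{lm:upper}
For $0\ne G\in\m$ and $t\ge0$,
\[
s(S,G^t)\le\tfrac14\,(A(v)-t\,v(G))_+^2\,\vol(v).
\]
\end{lemma}

\begin{proof}
We first check that $u\notin\m^{[q]}$ implies $v(u)\le(q-1)A(v)$. This is clear for monomial $v$, so let $v=\ord_E$. Some multiple $u'$ of $u$ has a nonzero coefficient at $(xy)^{q-1}$. The iterated Cartier operator then sends $u'\,dx\wedge dy$ to a unit times $dx\wedge dy$. In local coordinates along $E$, one sees that this operator sends a form with $1+\ord_E=b$ to a form with $1+\ord_E\ge b/q$. Hence $qA(v)\ge v(u')+A(v)$, as required.

By continuity we may assume that $t=a/q$ for all large $q$. Consider the bilinear form on $M_q$ that sends $(u,u')$ to the coefficient of $(xy)^{q-1}$ in $G^auu'$. Its rank is that of multiplication by $G^a$. Put $c=\frac q2(A(v)-tv(G))_+$. By the first paragraph $G^a\mathfrak a_c^2\subset\m^{[q]}$, so the image of $\mathfrak a_c$ is totally isotropic. The rank is therefore at most $2\dim S/\mathfrak a_c$. Divide by $q^2$ and let $q\to\infty$.
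\end{proof}

The lower bound is a weighted version of Monsky's use of Mason's theorem to bound syzygy gaps \cite{Mon06}. The preparation of the coordinates is needed only in the inseparable case of the proof.

\begin{lemma}[Lower bound on an edge]\label{lm:lower}
Let $w_1\le w_2$ be coprime, put $W=w_1w_2$, and let $G\in k[x,y]$ have the form \eqref{eq:initial}. If $w_1=1$, assume that $2w_2m_i\le v_w(G)$ for all $i$. If $t=a/p$ satisfies \eqref{eq:triangle}, then
\[
s(S,G^t)\ge\frac{(w_1+w_2-t\,v_w(G))^2}{4W}-\frac{r^2W}{4p^2}.
\]
\end{lemma}

\begin{proof}
Grade $k[x,y]$ by $w$. The polynomials
\[
H_1=x^{p-a\alpha},\qquad H_2=y^{p-a\beta},\qquad H_3=\prod_i(y^{w_1}-c_ix^{w_2})^{am_i}
\]
are pairwise coprime, of degrees $L_i=p\lambda_i$. Put $L=L_1+L_2+L_3$. By \eqref{eq:triangle}, $0<L_i<L/2$ for each $i$. The number $p^2s(S,G^t)$ is the rank of $H_3$ on $k[x,y]/(H_1,H_2)$.

The syzygies of $H_1,H_2,H_3$ form a free module with generators of degrees $d_1\le d_2$. The Hilbert series of this resolution gives $d_1+d_2=L$, and shows that $(H_1,H_2,H_3)$ has colength $(d_1^2+d_2^2-\sum L_i^2)/(2W)$. Subtracting from $L_1L_2/W$, we obtain
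\[
p^2s(S,G^t)=\frac{(L_1+L_2-L_3)^2-(L-2d_1)^2}{4W}.
\]
Since $L_1+L_2-L_3=p(w_1+w_2-tv_w(G))$, it suffices to prove that $L-2d_1\le rW$.

Take a nonzero syzygy $U_1+U_2+U_3=0$ of degree $d_1\le L/2$, where $H_i$ divides $U_i$. No $U_i$ is zero, since otherwise $d_1\ge L-L_i>L/2$. The ratios $U_i/U_j$ have degree zero, so they are rational functions of $y^{w_1}/x^{w_2}$. Hence
\[
U_i=V\cdot F_i(x^{w_2},y^{w_1}),\qquad d_1=\deg V+nW,
\]
where $V$ is a polynomial and the $F_i(X,Y)$ are pairwise coprime forms of the same degree $n$ with sum zero. Let $\epsilon_x$, $\epsilon_y$ and $\epsilon_i$ be the multiplicities of $X$ in $F_1$, of $Y$ in $F_2$, and of $Y-c_iX$ in $F_3$. The divisibility conditions give
\begin{equation}\label{eq:V}
\deg V\ge(L_1-W\epsilon_x)_++(L_2-W\epsilon_y)_++W\sum_i(am_i-\epsilon_i)_+ .
\end{equation}
If $n=0$, this gives $d_1\ge L$, which is impossible. So $\psi=F_1/F_2$ is a map $\mathbb P^1\to\mathbb P^1$ of degree $n\ge1$.

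Suppose that $\psi$ is separable. The $r+2$ multiplicities are taken at distinct points, and each is either zero or the ramification index of $\psi$ at its point. By Riemann--Hurwitz, their sum is at most $(2n-2)+(r+2)$. Then \eqref{eq:V} gives $2d_1\ge\deg V+2nW\ge L-rW$.

Suppose that $\psi$ is inseparable. Then the $F_i$ are $p$-th powers, say $n=p\nu$, and
\[
p\nu w_1w_2\le d_1\le L/2<L_1+L_2\le p(w_1+w_2).
\]
This forces $\nu=1$ and $w_1=1$. So $F_3$ is a power of a linear form, and there is an index $i$ such that $\epsilon_j=0$ for all $j\ne i$. Now \eqref{eq:V} gives $d_1\ge pW+L_3-Wam_i$. Therefore
\[
2d_1-L\ge p(W-1)+a\big(v_w(G)-2Wm_i\big)\ge0. \qedhere
\]
\end{proof}

\subsection{The limit $F$-signature function}
Define
\[
\nvol(g^t):=\inf_v\,(A(v)-t\,v(g))_+^2\,\vol(v),
\]
where $v$ runs over the divisorial valuations of $\C[[x,y]]$ centered at the origin. For a klt pair this is Li's normalized volume \cite{Li18}, since divisorial valuations suffice to compute it \cite{LX20}.

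\begin{theorem}[The limit $F$-signature function of a plane curve]\label{th:curves}
There is a constant $C$ such that, for almost all reductions and all $t\ge0$,
\[
\sigma(t)-Cp^{-2}\le s(S,g_k^t)\le\sigma(t).
\]
Moreover, $\nvol(g^t)=4\sigma(t)$. In particular, $\tau\le1$, and $\sigma$ does not depend on the prepared coordinates.
\end{theorem}

\begin{proof}
Enlarge $\Lambda$ so that it contains the coefficients of the coordinate change. Assume also that the coefficients of $g$ at the vertices of $\Gamma$ are units, and likewise the $c_i$ and the $c_i-c_j$, $i\ne j$, of every edge. Then each $g_k$ has Newton polygon $\Gamma$, and its initial forms have the same shape as those of $g$. Write $s_k(t)=s(S,g_k^t)$.

Lemma \ref{lm:upper} gives $s_k\le P_w$ on $[0,\infty)$ for every $w$. By Lemma \ref{lm:shape}(1), $s_k\le\sigma$ on $(0,\tau)$. By monotonicity $s_k=0=\sigma$ on $[\tau,\infty)$, and both functions equal $1$ at $0$.

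For the lower bound, filter $M_q$ by a weight $w$. The rank of a filtered map is at least the rank of the associated graded map, so
\[
s_k(t)\ge s\big(S,(\ini_wg_k)^t\big).
\]
Let $0<t<\tau$. If $(\alpha_t,\beta_t)$ is a vertex, choose $w$ so that the initial form is the monomial at that vertex. This gives $s_k(t)\ge(1-t\alpha_t)(1-t\beta_t)=\sigma(t)$.

Otherwise $t\in I_e$ for one of the finitely many edges $e$, with normal $w$. For large $p$ there is a point $u=a/p\in I_e$ with $|t-u|\le1/p$, and then $2u-t\ge0$. Lemmas \ref{lm:shape}(2) and \ref{lm:lower} give $s_k(u)\ge P_w(u)-O(p^{-2})$. Since $s_k$ is convex and $P_w$ is quadratic,
\[
s_k(t)\ge2s_k(u)-s_k(2u-t)\ge2P_w(u)-P_w(2u-t)-O(p^{-2})=P_w(t)-O(p^{-2}).
\]
The constants depend only on $e$, and $P_w(t)=\sigma(t)$. This proves the first statement.

Approximating $w(t)$ by rational weights gives $\nvol(g^t)\le4\sigma(t)$ on $(0,\tau)$. The inequality extends to $t\ge\tau$ by monotonicity, and $w=(1,1)$ gives it at $t=0$. Conversely, a divisorial valuation $v$ comes from a finite sequence of point blow-ups. Almost all reductions of this sequence give valuations $v_k$ with $v_k(g_k)\ge v(g)$. They have the same log discrepancy and volume as $v$, since both numbers are determined by the intersection matrix of the exceptional curves. Applying Lemma \ref{lm:upper} to $v_k$ and letting $p\to\infty$ gives $4\sigma(t)\le(A(v)-tv(g))_+^2\vol(v)$.
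\end{proof}

\section{Limit $F$-invariants of the singularities of corank two}

\subsection{Sums in disjoint variables}
Let $h$ be a nondecreasing Lipschitz function on $[0,1]$ with $h(0)=0$ and $h(1)=1$. We attach to it the symmetric probability measure on $\R/2\Z$ with density $\frac12h'(\|u\|)$. Thus $h(t)$ is the mass of $\{\|u\|\le t\}$. The Fourier coefficients of this measure are
\[
\widehat h(j)=\int_0^1h'(t)\cos(\pi jt)\,dt .
\]
Convolution of measures gives an operation
\[
(h_1*h_2)(t)=\int_0^1\!\!\int_0^1\Delta_t(u,v)\,h_1'(u)h_2'(v)\,du\,dv,\qquad
\widehat{h_1*h_2}=\widehat h_1\,\widehat h_2 .
\]
The value $(h_1*h_2)(t)$ is an average of masses of arcs for the first measure. Each such mass is $\frac12(\pm h_1(u)\pm h_1(u'))$ plus a constant. Hence
\begin{equation}\label{eq:lip}
\sup|h_1*h_2-\tilde h_1*h_2|\le\sup|h_1-\tilde h_1| .
\end{equation}

The next result is a quantitative form of Meng's integral formula \cite[Theorem 5.23]{Men26}. Its proof uses the Jordan block method of Han and Monsky \cite{HM93}.

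\begin{proposition}\label{pr:TS}
Let $f_1,f_2$ be nonzero series over $k$ without constant term, in disjoint variables, and let $R$ be the hypersurface $f_1+f_2=0$. Then, on $[0,1]$,
\[
|h_{f_1+f_2}-h_{f_1}*h_{f_2}|\le\frac{\ord f_1\cdot\ord f_2}{4p^2}.
\]
Moreover,
\[
\eHK(R)=\int_0^1h_{f_1}'(t)h_{f_2}'(t)\,dt,\qquad s(R)=\int_0^1h_{f_1}'(t)h_{f_2}'(1-t)\,dt .
\]
\end{proposition}

\begin{proof}
Suppose that $f_\nu$ is a series in $n_\nu$ variables, and let $q^{n_\nu-1}\mu_\nu(i)$ be the number of its Jordan blocks of size $i$ on the corresponding $M_q$. The step function $\rho_\nu(u)=\sum_{i\ge qu}\mu_\nu(i)$ is the derivative of the linear interpolation of $h_{f_\nu}$ on $\frac1q\Z$. So it is bounded by $\ord f_\nu$, and it tends to $h_{f_\nu}'$ almost everywhere as $q\to\infty$.

The module $M_q$ for $f_1+f_2$ is a direct sum of modules $B_{ij}=k[X,Y]/(X^i,Y^j)$, on which $f_1+f_2$ acts as $X+Y$. For $t\in\frac1q\Z\cap[0,1]$ it follows that
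\[
h_{f_1+f_2}(t)=\sum_{i,j}\mu_1(i)\mu_2(j)\,D_p(i/q,j/q,t).
\]
The weights have sum at most $\ord f_1\cdot\ord f_2$. By Theorem \ref{th:han}, replacing $D_p$ by $D_\infty$ changes the right side by at most the stated error. By \eqref{eq:D}, the new sum is $\iint\Delta_t(u,v)\rho_1(u)\rho_2(v)\,du\,dv$. Letting $q\to\infty$ proves the first claim.

On $B_{ij}$, the cokernel of $X+Y$ has dimension $\min(i,j)$. The image of $(X+Y)^{q-1}$ is killed by $X+Y$, so it is spanned by the elements
\[
X^c(X+Y)^{q-1}=\sum_{l=0}^{q-1}(-1)^lX^{l+c}Y^{q-1-l},\qquad c\ge0 .
\]
They have distinct degrees, and they are nonzero exactly for $c<i+j-q$. Thus $(X+Y)^{q-1}$ has rank $(i+j-q)_+$. Summing over the blocks gives
\[
q\,h_{f_1+f_2}(1/q)=\int_0^1\rho_1(t)\rho_2(t)\,dt,\qquad
q\big(1-h_{f_1+f_2}(1-1/q)\big)=\int_0^1\rho_1(t)\rho_2(1-t)\,dt .
\]
Let $q\to\infty$ and apply Proposition \ref{pr:h}.
\end{proof}

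\begin{theorem}[Limit $F$-invariants of sums of plane curves]\label{th:sums}
Let $g_1,\dots,g_r$, $r\ge2$, be germs in disjoint sets of at most two variables. Let $R$ be the hypersurface defined by $f=g_1+\dots+g_r$, and put $h_i=1-\sigma_{g_i}$. For almost all reductions, $h_{f_k}=h_1*\dots*h_r+O(p^{-2})$ uniformly on $[0,1]$, and
\[
\eHK(R_k)=\sum_{j\in\Z}\prod_{i=1}^r\widehat h_i(j)+O(p^{-2}),\qquad
s(R_k)=\sum_{j\in\Z}(-1)^j\prod_{i=1}^r\widehat h_i(j)+O(p^{-2}).
\]
Both limits are rational.
\end{theorem}

\begin{proof}
We regard a germ in one variable as a germ in two. The first claim follows by induction from Theorem \ref{th:curves}, Proposition \ref{pr:TS} and \eqref{eq:lip}. In particular $h=h_1*\dots*h_{r-1}$ is concave, being a limit of concave functions.

Suppose that two Lipschitz functions $\phi,\tilde\phi$ agree at $0$ and $1$, and that $\rho$ is monotone with values in $[0,B]$. Integration by parts gives
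\[
\Big|\int_0^1(\phi'-\tilde\phi')\rho\Big|\le B\sup|\phi-\tilde\phi| .
\]
Apply this to each factor of the two integrals in Proposition \ref{pr:TS}, with $f_1=g_1+\dots+g_{r-1}$ and $f_2=g_r$. We get
\begin{equation}\label{eq:limits}
\begin{split}
\eHK(R_k)&=\int_0^1h'(t)h_r'(t)\,dt+O(p^{-2}),\\
s(R_k)&=\int_0^1h'(t)h_r'(1-t)\,dt+O(p^{-2}).
\end{split}
\end{equation}
Parseval's identity turns these integrals into the stated series. The integrals are rational because $*$ preserves the class of piecewise polynomials with rational coefficients and break points.
\end{proof}

\subsection{The generating function in corank two}
A germ of order at least two and corank at most two takes the form $g(x_0,x_1)+x_2^2+\dots+x_d^2$ over an enlargement of $\Lambda$. Indeed, once the quadratic part is normalized, the splitting lemma completes squares and divides only by $2$. If $g=0$, the germ is a quadric with unused variables, so we may assume that $g\ne0$.

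\begin{theorem}[Limit $F$-invariants in corank two]\label{th:corank}
Let $g$ be a germ in two variables, let $d\ge2$, and let $R_d$ be the hypersurface $g(x_0,x_1)+x_2^2+\dots+x_d^2=0$. With $F_g$ as in \eqref{eq:F}, almost all reductions satisfy
\[
\eHK(R_{d,k})=1+[z^d]F_g+O(p^{-2}),\qquad s(R_{d,k})=1-[z^d]F_g+O(p^{-2}).
\]
\end{theorem}

\begin{proof}
We first recall the generating function for sums of squares, cf.\ \cite[Section 8]{Men26} and \cite[Section 3]{Cas26}. The measure attached to $x^2$ is uniform on $[-\frac12,\frac12]$. Let $1+\kappa_n$ be the derivative of the limit $h$-function of a sum of $n$ squares, extended as an even $2$-periodic function. Then
\[
\kappa_1(t)=\sgn(1-2t)\ \text{ on }[0,1],\qquad \kappa_{n+1}(t)=\int_{t-1/2}^{t+1/2}\kappa_n .
\]
By induction $\kappa_n(1-t)=-\kappa_n(t)$. So for small $z$, the series $\kappa=\sum_{n\ge1}\kappa_nz^{n-1}$ is the unique bounded function with these symmetries that satisfies
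\[
\kappa(t)=1+2zK(\tfrac12-t)\quad\text{for }0<t<\tfrac12,\qquad\text{where }K(t)=\int_0^t\kappa .
\]
Write $\theta=1-2t$ and $T=T(z)$. Using $T\sin z+\cos z=T$ and $T\cos z-\sin z=1$, one checks that the solution on $[0,1]$ is
\[
\kappa(t)=T\sin\theta z+\sgn(\theta)\cos\theta z,\qquad K(t)=\frac{T\cos\theta z-\sin|\theta|z-1}{2z}.
\]
One more integration gives
\[
z^2\int_0^tK=\frac14\Big(T(1-\sin\theta z)-\sgn(\theta)\cos\theta z\Big)+\frac{\sgn(\theta)-1}{4}-\frac{tz}2 .
\]

By \eqref{eq:limits}, the two invariants are $1\pm\gamma_d+O(p^{-2})$, where $\gamma_d=-\int_0^1\sigma_g'\kappa_{d-1}$. By Lemma \ref{lm:shape}(3),
\[
-\sigma_g'(t)=\sum_iJ_i\,(t_i-t)_++\eta\,\mathbf 1_{t<t_\ell}.
\]
Therefore
\[
\sum_{d\ge2}\gamma_dz^d=\sum_iJ_i\,z^2\int_0^{t_i}K+\eta z^2K(t_\ell).
\]
The right side differs from $F_g(z)$ by a polynomial of degree at most one.
\end{proof}

\begin{corollary}[Compound $A_n$ singularities]\label{cor:cA}
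The threefold $uv=g(x,y)$ has
\[
\lims=2-\limeHK=2\int_0^1\sigma_g(t)\,dt=\frac12\int_0^1\nvol(g^t)\,dt .
\]
\end{corollary}

\begin{proof}
We have $\kappa_2(t)=1-2t$ on $[0,1]$. Integrate $\gamma_3$ by parts and use Theorem \ref{th:curves}.
\end{proof}

\begin{example}
The coordinates are prepared in each of the following cases.
\begin{enumerate}
\item For $g=xy^2+x^{n-1}$, $n\ge5$, we find $\eta=0$ and
\[
(\theta_1,J_1)=\Big(\frac1{n-3},-\frac{(n-3)^2}{n-2}\Big),\qquad
(\theta_2,J_2)=\Big(\frac{-1}{n-1},\frac{(n-1)^2}{n-2}\Big).
\]
This recovers the $D_n$ formula of \cite{Cas26}.
\item For the unimodal singularities $g=x^2y^2+x^a+y^b$, $a,b\ge4$, we have $\sigma_g=(1-2t)_+^2$. Hence $F_g=2(\sec z+\tan z)$.
\item The Newton degenerate germ $(y^2-x^3)^2+x^5y$ has the same function $F_g$ as $y^4+x^6$.
\item For $g=y^4+x^2y^3+x^{12}$ the break points are $\frac18,\frac14,\frac7{24},\frac{13}{36}$. The successive nonzero pieces of $\sigma_g$ are
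\[
1-4t,\qquad 8(\tfrac38-t)^2,\qquad(1-2t)(1-3t),\qquad\tfrac{54}5(\tfrac{13}{36}-t)^2 .
\]
By Corollary \ref{cor:cA}, the threefold $uv=g$ has $\lims=175/648$.
\end{enumerate}
\end{example}

\subsection{The Fermat hypersurfaces}
A generating function for the Hilbert--Kunz multiplicities below was obtained in \cite[Section 5]{Cas26}, and both invariants were treated for $m=3$ in \cite[Theorem B]{Men26}.

\begin{corollary}\label{cor:fermat}
Let $R$ be the hypersurface $x_0^m+\dots+x_d^m=0$, with $m\ge2$ and $d\ge1$. Put $b_r=\sin\frac{\pi r}m$ and $\psi_r(z)=b_r\cot\big(\frac{\pi r}{2m}-\frac{b_rz}2\big)$. Then
\[
\limeHK(R)=1+[z^d]\sum_{r=1}^{m-1}\psi_r(z),\qquad
\lims(R)=1+[z^d]\sum_{r=1}^{m-1}(-1)^r\psi_r(z).
\]
\end{corollary}

\begin{proof}
For $x^m$ we have $h(t)=\min(mt,1)$. So $\widehat h(j)=mb_r/(\pi j)$ for $0\ne j\equiv r\pmod{2m}$. Let $1\le r\le m-1$. The partial fraction expansion of the cotangent, summed symmetrically, gives
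\[
\sum_{j\equiv r}\ \sum_{d\ge0}\widehat h(j)^{d+1}z^d=\sum_{j\equiv r}\frac{mb_r/\pi}{j-mb_rz/\pi}=\tfrac12\psi_r(z).
\]
The class $-r$ contributes the same amount, and the nonzero multiples of $m$ contribute nothing. Now apply Theorem \ref{th:sums}.
\end{proof}

\section{The limit Hilbert--Kunz multiplicity in dimension two}

The proof in this section does not use the previous two.

\begin{theorem}[Existence in dimension two]\label{th:surfaces}
Let $(R,\m)$ be a two-dimensional local ring of a complex scheme of finite type at a closed point, and let $I$ be $\m$-primary. Then the numbers $\eHK(I_k)$ converge.
\end{theorem}

As Brenner and Trivedi do in the graded case \cite{Bre06,Tri07}, we express the multiplicity through Frobenius pullbacks of a syzygy bundle. Here the bundle lives on a resolution. We replace its Harder--Narasimhan filtration by a sequence of elementary modifications, in the spirit of Langton \cite{Lan75} and Chen--Sun \cite{CS20}. A ramified cover makes the individual modifications small.

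\subsection{The syzygy bundle on a cover}
Hilbert--Kunz multiplicity is additive on exact sequences of modules and vanishes on modules of dimension less than two. A prime filtration of $R$ and the normalizations of its two-dimensional factors spread out over some $\Lambda$. So we may assume that $R=\OO_{X,x}$ for a normal affine surface $X$. After shrinking $X$, the ideal $I$ is generated by $r+1$ functions whose only common zero is $x$, and $X\setminus\{x\}$ is smooth.

\begin{notation}\label{nt:cover}
Let $Y\to X$ be a projective resolution that is an isomorphism outside $x$. We require that the exceptional divisor $\sum C_i$ have simple normal crossings and that $I\OO_Y=\OO_Y(-Z)$ be invertible. Since the intersection form is negative definite, we can fix an effective exceptional divisor $H$ with $H\cdot C_i<C_i^2$ for all $i$.

Let $N\ge1$. Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04} gives a finite flat cover $\pi:Y'\to Y$, with $Y'$ smooth, such that each $\pi^*C_i$ is $N$ times a smooth divisor. Let $\delta$ be its degree, and put
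\[
R'=H^0(Y',\OO_{Y'}),\qquad Z'=\pi^*Z,\qquad H'=\tfrac1N\pi^*H .
\]
The ring $R'$ is finite of rank $\delta$ over the coordinate ring of $X$. The generators of $I$ define a vector bundle $E$ of rank $r$ by
\begin{equation}\label{eq:syz}
0\to E\to\OO_{Y'}^{\,r+1}\to\OO_{Y'}(-Z')\to0 .
\end{equation}
\end{notation}

An \emph{exceptional curve} will mean a connected component $C$ of some $\frac1N\pi^*C_i$. For such a curve $C^2=\frac1N\pi_*C\cdot C_i$ and $H'\cdot C=\frac1N\pi_*C\cdot H$. Hence
\begin{equation}\label{eq:H}
H'\cdot C<C^2<0,\qquad H'^2=\delta H^2/N^2 .
\end{equation}
For a bundle on a curve, $\mu_{\min}$ and $\mu_{\max}$ denote its extreme Harder--Narasimhan slopes.

\begin{lemma}[Elementary modifications]\label{lm:modifications}
There are vector bundles $E=E_0\supset E_1\supset\dots\supset E_\ell$ on $Y'$ such that:
\begin{enumerate}
\item each $Q_j=E_j/E_{j+1}$ is a semistable bundle on an exceptional curve $B_j$, of slope less than $B_j^2$;
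\item $\mu_{\min}(E_\ell|_C)\ge C^2$ for every exceptional curve $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E_j$ fails (2) on a curve $B_j$, let $Q_j$ be the last Harder--Narasimhan quotient of $E_j|_{B_j}$. The kernel $E_{j+1}$ of $E_j\to Q_j$ is again locally free. We must show that this process stops.

Choose $m$ so that $\mu_{\min}(E(-mH')|_C)\ge0$ for every $C$. Since $Q_j$ is semistable of negative slope, every map $E(-mH')\to Q_j$ is zero. By induction $E(-mH')\subset E_j$ for all $j$. Taking determinants gives $\sum_j(\rk Q_j)B_j\le rmH'$, so there are finitely many steps.
\end{proof}

\subsection{Frobenius pullbacks}
Put
\[
b=\sum_{j=0}^{\ell-1}\big(\tfrac12(\rk Q_j)B_j^2-\deg Q_j\big).
\]
We now reduce all the data mod $p$ and omit the subscript $k$ on $Y'$ and its sheaves. The implied constants below may depend on $N$ and $k$, but not on $q$. Since $Y'$ is projective over an affine scheme with fibers of dimension at most one, $H^2$ vanishes for all coherent sheaves.

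\begin{lemma}\label{lm:h1}
For almost all reductions,
\[
bq^2+O(q)\le h^1(Y',F^{e*}E)\le\big(b-\tfrac r2H'^2\big)q^2+O(q).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:modifications} and \eqref{eq:H}, the bundles $Q_j^\vee\otimes\OO_{B_j}(B_j)$ and $E_\ell(-H')|_C$ have positive $\mu_{\min}$ in characteristic zero. Hence they are ample \cite{Har71}, and they remain ample in almost all reductions. There, every nonzero quotient bundle of a Frobenius pullback of one of them has positive degree. For every $e$ we obtain
\begin{equation}\label{eq:slopes}
\mu_{\max}(F_{B_j}^{e*}Q_j)<qB_j^2,\qquad \mu_{\min}\big((F^{e*}E_\ell)|_C\big)>q\,H'\cdot C .
\end{equation}

The sheaf $F^{e*}Q_j$ on $Y'$ is locally free on $qB_j$. It has a filtration with quotients
\[
F_{B_j}^{e*}Q_j\otimes\OO_{B_j}(-iB_j),\qquad 0\le i<q .
\]
By \eqref{eq:slopes}, each quotient has $\mu_{\max}<(q-i)B_j^2<0$ and so has no sections. Riemann--Roch then gives
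\[
h^1(F^{e*}Q_j)=\big(\tfrac12(\rk Q_j)B_j^2-\deg Q_j\big)q^2+O(q).
\]
Frobenius is flat on $Y'$, so the long exact sequences yield
\[
h^1(F^{e*}E)=bq^2+h^1(V)+O(q),\qquad V=F^{e*}E_\ell .
\]

It remains to bound $h^1(V)$. Write $H'=\sum a_CC$; every $a_C$ is positive by \eqref{eq:H}. The theorem on formal functions gives
\[
h^1(V)\le\sum_{i\ge0}h^1\big(V(-iH')|_{H'}\big).
\]
Fix a filtration of $\OO_{H'}$ whose quotients are line bundles $L$ on the curves $C$, with $a_C$ quotients on $C$. By \eqref{eq:slopes},
\[
\mu_{\min}\big(V(-iH')|_C\otimes L\big)>(i-q)\,|H'\cdot C|+\deg L .
\]
On a curve of genus $\gamma$, a bundle with $\mu_{\min}>2\gamma-2$ has no $H^1$. So the $H^1$ of this bundle vanishes for $i\ge q+O(1)$. Twisting by an effective divisor shows that for the other $i$ its dimension is at most $r(q-i)_+|H'\cdot C|+O(1)$. Summing over $i$ and $L$, we get $h^1(V)\le-\frac r2H'^2q^2+O(q)$.
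\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surfaces}]
Fix $N$. For almost all reductions, $R'_k=H^0(\OO_{Y'})$ and
\[
\delta\,\eHK(I_k)=\lim_{q\to\infty}q^{-2}\dim R'_k/I^{[q]}R'_k .
\]
Put $\mathfrak b_q=H^0(\OO_{Y'}(-qZ'))\subset R'_k$. The Frobenius pullback of \eqref{eq:syz} gives an exact sequence
\[
0\to\mathfrak b_q/I^{[q]}R'_k\to H^1(F^{e*}E)\to H^1(\OO_{Y'})^{r+1}\to H^1(\OO_{Y'}(-qZ'))\to0 .
\]
Thus $\dim\mathfrak b_q/I^{[q]}R'_k=h^1(F^{e*}E)+O(1)$, and $h^1(\OO_{Y'}(-qZ'))$ is bounded. The second fact implies
\[
\dim R'_k/\mathfrak b_q=\chi(\OO_{qZ'})+O(1)=-\tfrac12\delta Z^2q^2+O(q).
\]
Set $c_N=-\frac12Z^2+b/\delta$, a number defined in characteristic zero. Lemma \ref{lm:h1} and \eqref{eq:H} show that, for almost all reductions,
\[
c_N\le\eHK(I_k)\le c_N+\frac{r\,|H^2|}{2N^2}.
\]
Any two of these intervals meet, because two dense open subsets of $\Spec\Lambda$ share a closed point. Their lengths tend to zero, since $r$ and $H$ do not depend on $N$. Hence the $c_N$ converge, and $\eHK(I_k)$ converges to the same limit.
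\end{proof}

\end{document}
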